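\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Petrov's group ring bounds by choosing disjoint bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrov \cite{P} showed that subspaces $X_1,\dots,X_k$ of a group algebra $\F[G]$ with zero product bound the size of any set $A\subset G$ in which the equation $g_1^{n_1}\cdots g_k^{n_k}=1$ has only constant solutions. We prove this theorem, including its saving for repeated factors, by choosing disjoint linearly independent subsets of $A$ and expanding one product. The only dimension estimate needed is that a $t$-dimensional space contains at most $t$ independent vectors. The same step gives Petrov's versions of the Kleinberg--Sawin--Speyer bound and of Ellenberg's covering theorem. We also include short derivations of the applications to Abelian and matrix $p$-groups.
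\end{abstract}

All groups below are finite and written multiplicatively; $C_N$ is cyclic of order $N$. For $N\geqslant 2$, let $\kappa_N$ be the least value of $x^{-(N-1)/3}(1+x+\dots+x^{N-1})$ over $x>0$. This function is convex in $\log x$, tends to infinity as $x\to0$, and has value $N$ and positive derivative at $x=1$. So the least value is attained at a point $x_N\in(0,1)$, and $\kappa_N<N$.

Ernie Croot, Vsevolod Lev and P\'eter Pach \cite{CLP} found that progression-free subsets of $C_4^n$ are exponentially small, and Jordan Ellenberg and Dion Gijswijt \cite{EG} did the same for $C_p^n$, $p$ an odd prime. Fedor Petrov \cite{P} traced the phenomenon to large subspaces of the group algebra whose product is zero. His main result \cite[Theorem 2]{P}, which is Theorem~\ref{main} below, turns such subspaces into a combinatorial bound in an arbitrary finite group.

Petrov's proof passes to spaces of functions on $A$, sorts them into two collections, and estimates the dimension of the intersection of each. It then orders $A$, counts by Gaussian elimination the first and last non-zero positions occurring in these intersections, and finds a position which is first for one function and last for another. (Petrov credits the motivation for this lemma to a MathOverflow answer of Ilya Bogdanov, which I know only through \cite{P}.) Another route converts the zero product into a slice decomposition, see \cite[Lemma 2.1]{S} and \cite[Proposition 3.2]{BCCGU}, and applies Terence Tao's lemma on diagonal tensors \cite{T}. That lemma is proved by induction on $k$, using a vector of large support and the rank of a diagonal matrix; as a black box it does not give the saving for repeated factors. Petrov and Cosmin Pohoata \cite[Section 5]{PP} use large supports and orthogonality directly for three factors.

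The proof given here needs no orderings, pivot counts, support estimates or induction. From Petrov it keeps the aim of finding a product in which one term cannot cancel, a device that in group rings goes back at least to Graham Higman \cite{H}. The change is in how the factors are found. If a vector $a$ is expressed through each of two \emph{disjoint} sets of other vectors, then the two relations have only $a$ in common, and such relations come for free from a maximal choice of independent sets. I have not met this argument in the literature. The constructions of subspaces in the last two sections are not new, and are included to make the applications self-contained.

\section{Example: cap sets}

The idea is already visible for $G=C_3^n$. Let $A\subset G$ be a cap set: for $a,b,c\in A$ we have $abc=1$ only when $a=b=c$. If $g_1,\dots,g_n$ generate $G$, then $(g_j-1)^3=0$ in $\F_3[G]$, and the monomials $\prod (g_j-1)^{m_j}$ with $0\leqslant m_j\leqslant 2$ form a basis. Those of degree greater than $2n/3$ span a subspace $X$ with $X^3=0$. We claim that

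\textit{$A$ is a union of two sets, each linearly independent modulo $X$.}

Take a maximal subset $B\subset A$ independent modulo $X$, and suppose that $A\setminus B$ is dependent. Then some $a\in A\setminus B$ is congruent modulo $X$ to a linear combination $z$ of the other elements of $A\setminus B$. By maximality, $a$ is also congruent to a linear combination $y$ of elements of $B$. Hence
$$
(a-y)(a-y)(a-z)=0.
$$
But $a$ is the only group element that occurs both in $a-y$ and in $a-z$. As $A$ is a cap set, the coefficient of $1$ on the left equals $1$, a contradiction.

Thus $|A|\leqslant 2\codim X$, and $\codim X\leqslant\kappa_3^n$ by the count in Section~\ref{abelian}.

\section{A linear algebraic lemma}

Fix a group $G$ and a field $\F$. For subspaces $X_i\subset\F[G]$ we write $t_i=\codim X_i$, and $X_1\cdots X_k=0$ means that $u_1\cdots u_k=0$ whenever $u_i\in X_i$.

A family of elements of $G$ is \emph{independent modulo $X$} if it becomes a linearly independent family in $\F[G]/X$. Such a family has at most $\codim X$ members. If appending an element $s$ destroys its independence, then $s$ is congruent modulo $X$ to a linear combination of its members.

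\begin{lemma}\label{exchange}
Let $X_1\cdots X_k=0$, and let $s_i\in G$ and $S_i\subset G$ satisfy $s_i\in X_i+\spn S_i$ for all $i$. Then $s_1\cdots s_k=s_1'\cdots s_k'$ for some $s_i'\in S_i\cup\{s_i\}$, with $s_i'\in S_i$ for at least one $i$.
\end{lemma}

\begin{proof}
Choose $y_i\in\spn S_i$ with $s_i-y_i\in X_i$, and multiply out $(s_1-y_1)\cdots(s_k-y_k)=0$. The term $s_1\cdots s_k$ has to cancel, and every other term is a scalar multiple of a product of the stated form.
\end{proof}

\section{The group ring bound}

Let $k\geqslant2$, let $n_1,\dots,n_k$ be integers, and let $A\subset G$ be such that, for $g_1,\dots,g_k\in A$,
\begin{equation}\label{trivial}
g_1^{n_1}\cdots g_k^{n_k}=1\quad\Longleftrightarrow\quad g_1=\dots=g_k.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{P}}]\label{main}
Suppose that $X_1\cdots X_k=0$. Divide the indices $1,\dots,k$ into classes according to the pair $(X_i,n_i)$, and let $I$ contain one index from each class. Then $|A|\leqslant\sum_{i\in I}t_i$ if $|I|\geqslant2$, and $|A|\leqslant2t_1$ if $|I|=1$. In either case $|A|\leqslant t_1+\dots+t_k$.
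\end{theorem}

\begin{proof}
If there is only one class, split it in two; so let $|I|\geqslant2$. Choose pairwise disjoint sets $B_i\subset A$, $i\in I$, with $(b^{n_i})_{b\in B_i}$ independent modulo $X_i$, and with union as large as possible. Since $|B_i|\leqslant t_i$, it suffices to show that they cover $A$. Put $B_j=B_i$ for every $j$ in the class of $i$.

An uncovered element $a\in A$ cannot be added to any of these sets, so
$$
a^{n_j}\in X_j+\spn\{b^{n_j}:b\in B_j\},\qquad j=1,\dots,k.
$$
Lemma~\ref{exchange} gives $1=a^{n_1}\cdots a^{n_k}=g_1^{n_1}\cdots g_k^{n_k}$ with $g_j\in B_j\cup\{a\}$, not all equal to $a$. By \eqref{trivial}, the $g_j$ are one and the same element. It differs from $a$, so it lies in every $B_i$, contrary to disjointness.
\end{proof}

\begin{remark}
In \cite{P} the exponents are non-zero, coprime to $|G|$, and have sum zero. The zero sum gives the implication from right to left in \eqref{trivial}. The other two conditions were not needed above.
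\end{remark}

\section{Kleinberg--Sawin--Speyer matchings}

Robert Kleinberg, Will Sawin and David Speyer \cite{KSS} studied the multicoloured form of the problem. For $k\geqslant2$, a \emph{multiplicative $k$-matching} is a family of tuples $(x_1(a),\dots,x_k(a))\in G^k$, indexed by a finite set $A$, such that $x_1(a_1)\cdots x_k(a_k)=1$ exactly when $a_1=\dots=a_k$.

\begin{theorem}[{\cite[Theorem 3]{P}}]\label{matching}
If $X_1\cdots X_k=0$, then every multiplicative $k$-matching satisfies $|A|\leqslant t_1+\dots+t_k$.
\end{theorem}

\begin{proof}
Choose disjoint $B_1,\dots,B_k\subset A$, with $(x_i(b))_{b\in B_i}$ independent modulo $X_i$, and with the largest union. For an uncovered $a$, Lemma~\ref{exchange} gives $x_1(a_1)\cdots x_k(a_k)=1$ with $a_i\in B_i\cup\{a\}$, not all equal to $a$. The $a_i$ coincide, so they lie in $B_1\cap B_2=\varnothing$. Hence the $B_i$ cover $A$.
\end{proof}

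\begin{remark}
Only multilinearity matters here. On a space with finite basis $A$, let $T$ be a $k$-linear form such that $T(a_1,\dots,a_k)\neq0$ exactly when the basis vectors $a_i$ coincide. Suppose that $T$ vanishes on $X_1\times\dots\times X_k$. Choose disjoint $B_i\subset A$ independent modulo $X_i$, with the largest union. An uncovered $a$ would give $0=T(a-y_1,\dots,a-y_k)=T(a,\dots,a)$ for some $y_i\in\spn B_i$. So $|A|\leqslant\sum\codim X_i$, which is Tao's lemma in the dual form of \cite{ST}.
\end{remark}

\section{Ellenberg's coverings}

Ellenberg \cite{El} proved that every sumset $S+T$ in $\F_q^n$ equals $(S'+T)\cup(S+T')$ for some exponentially small subsets $S'\subset S$, $T'\subset T$. His proof relies on a theorem of Roy Meshulam \cite{M} about spaces of matrices. Petrov generalized the result as follows.

\begin{theorem}[{\cite[Theorem 4]{P}}]\label{covering}
Suppose that $X_0X_1\cdots X_k=0$. For any $A_1,\dots,A_k\subset G$ one can find $B_i\subset A_i$ with $|B_i|\leqslant t_i$, and $C\subset G$ with $|C|\leqslant t_0$, such that
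$$
A_1\cdots A_k\subset C\cup\bigcup_{i=1}^k A_1\cdots A_{i-1}B_iA_{i+1}\cdots A_k.
$$
Equal pairs $(X_i,A_i)$ may be given equal sets $B_i$.
\end{theorem}

Petrov orders each $A_i$, then their Cartesian product, and then the product set. His sets $B_i$ are in effect the greedy bases of $A_i$ modulo $X_i$. Once they are viewed as bases, all the orderings can be dropped.

\begin{proof}
Let $B_i$ be any maximal subset of $A_i$ independent modulo $X_i$, chosen in the same way for equal pairs. Then $|B_i|\leqslant t_i$ and $A_i\subset X_i+\spn B_i$. Let $C$ consist of the elements of $A_1\cdots A_k$ that lie in none of the sets $A_1\cdots A_{i-1}B_iA_{i+1}\cdots A_k$. It suffices to show that $(c^{-1})_{c\in C}$ is independent modulo $X_0$.

Otherwise some $c=a_1\cdots a_k\in C$, where $a_i\in A_i$, satisfies
$$
c^{-1}\in X_0+\spn\{d^{-1}:d\in C,\ d\neq c\}.
$$
Apply Lemma~\ref{exchange} to $c^{-1}a_1\cdots a_k=1$. We get $d=a_1'\cdots a_k'$ with $d\in C$ and $a_i'\in B_i\cup\{a_i\}$, where either $d\neq c$ or some $a_i'$ lies in $B_i$. The definition of $C$ excludes the second option. Hence $a_i'=a_i$ for all $i$, which excludes the first.
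\end{proof}

\section{Abelian $p$-groups}\label{abelian}

Let $p$ be a prime, and let $G=\prod_{j=1}^nC_{N_j}$, where the $N_j>1$ are powers of $p$. We recall Petrov's subspace, with the Chernoff estimate written as a sum of weights; compare \cite[Section 3]{PP}.

Let $g_j$ generate $C_{N_j}$, and put $\tau_j=g_j-1\in\F_p[G]$. Then $\tau_j^{N_j}=0$, and the monomials $\prod\tau_j^{m_j}$ with $0\leqslant m_j<N_j$ form a basis. Give such a monomial the weight
$$
\prod_{j=1}^n x_{N_j}^{\,m_j-(N_j-1)/3},
$$
and let $X$ be spanned by the monomials of weight less than $1$. If three monomials have a non-zero product, then their exponents of $\tau_j$ add up to at most $N_j-1$ for every $j$. As $x_{N_j}<1$, the product of their weights is then at least $1$. So they cannot all have weight less than $1$. Also, the number of monomials of weight at least $1$ does not exceed the sum of all weights, which is $\prod\kappa_{N_j}$. Thus
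\begin{equation}\label{cube}
X^3=0,\qquad \codim X\leqslant\prod_{j=1}^n\kappa_{N_j}.
\end{equation}

\begin{theorem}[{\cite[Theorem 5]{P}}]
Let $p$ be odd. If $A\subset\prod C_{N_j}$ contains no three distinct elements with $ab=c^2$, then $|A|\leqslant\prod\kappa_{N_j}$.
\end{theorem}

\begin{proof}
Since $|G|$ is odd, a solution of $ab=c^2$ with two equal entries is constant. So \eqref{trivial} holds for $A$ with exponents $1,1,-2$. It therefore holds for the $r$-th Cartesian power of $A$ in $G^r$ as well. Theorem~\ref{main} and \eqref{cube}, applied to $G^r$, give $|A|^r\leqslant2\left(\prod\kappa_{N_j}\right)^r$. Take $r$-th roots and let $r\to\infty$.
\end{proof}

\section{Matrix $p$-groups}

Petrov treats matrix groups by rewriting words in weighted generators. For the statement below this can be avoided by passing from a normal subgroup to the whole group, an argument due to Chris Umans and Sawin \cite[Lemma 2.2]{S}.

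\begin{lemma}\label{normal}
If $G$ has a normal subgroup $H\cong C_p^m$, then $\F_p[G]$ has a subspace $X$ with $X^3=0$ and $\codim X\leqslant(\kappa_p/p)^m|G|$.
\end{lemma}

\begin{proof}
Let $Y\subset\F_p[H]$ be the subspace constructed in Section~\ref{abelian}. It is spanned by the monomials of degree greater than $m(p-1)/3$, so it is a power of the augmentation ideal of $\F_p[H]$. Hence $gY=Yg$ for all $g\in G$. Put $X=\bigoplus Yg$, where $g$ runs over representatives of the cosets of $H$. Then $Y^3=0$ implies $X^3=0$, and $\codim X=[G:H]\codim Y\leqslant[G:H]\,\kappa_p^m$.
\end{proof}

In particular, for a fixed non-trivial Abelian group $G_0$, the lemma applies to $G=G_0^n$ with $m=n$ and any prime $p$ dividing $|G_0|$. It gives a subspace with zero cube and codimension at most $|G|^{1-c}$, where $c>0$ depends only on $G_0$.

Now let $n\geqslant2$. The group $UT(n,\F_p)$ of upper unitriangular $n\times n$ matrices has order $p^{n(n-1)/2}$. The Heisenberg group $H_{n-1}(\F_p)$ is the subgroup of $UT(n+1,\F_p)$ in which the off-diagonal entries vanish outside the first row and the last column; its order is $p^{2n-1}$.

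\begin{theorem}[{\cite[Theorem 6]{P}}]
There is $\lambda=\lambda(p)>0$ such that, for each of these groups $G$, some subspace $X\subset\F_p[G]$ satisfies $X^3=0$ and $\codim X<|G|^{1-\lambda}$.
\end{theorem}

\begin{proof}
Cut the matrices into four blocks, with diagonal blocks of sizes $\lfloor n/2\rfloor,\lceil n/2\rceil$ in the unitriangular case and $n,1$ in the Heisenberg case. Taking the two diagonal blocks is a homomorphism. Its kernel $H$ is isomorphic to the additive group of upper right blocks, that is, to $C_p^m$ with $m=\lfloor n^2/4\rfloor$ or $m=n$ respectively. In both cases $|H|\geqslant|G|^{1/2}$. Write $\kappa_p=p^{1-c}$, where $c>0$. Lemma~\ref{normal} gives $\codim X\leqslant|G|\,|H|^{-c}\leqslant|G|^{1-c/2}$, so $\lambda=c/3$ works.
\end{proof}

\end{document}
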